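\documentclass[a4paper,amsmath,amssymb,prx,onecolumn]{revtex4}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{\ket{#1}\bra{#2}}
\newcommand{\proj}[1]{\ketbra{#1}{#1}}
\newcommand{\braket}[2]{\langle#1|#2\rangle}

\begin{document}

\title{Optimal discrimination of projective measurements of arbitrary rank\\ and its cost in entanglement}
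\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrimination of two projective measurements which return only a classical label. For rank-one effects their diamond distance is known to reduce to a distance between unitary channels. We prove this reduction for effects of arbitrary rank, and in a stronger form: $N$ queries are worth exactly one copy of one of two pure states with overlap $\cos\min\{N\theta,\pi/2\}$, where a single cone program gives the relevant angle. Parallel queries are optimal for every figure of merit, even against strategies with indefinite causal order. Next, we determine how much entanglement one query requires. For von Neumann measurements in dimension $d\geq3$, at any given distance strictly between $0$ and $2$, the ancilla dimension needed in the worst case is exactly $\lfloor\sqrt{2d-1}\rfloor$. Finally, we show that a $k$-dimensional ancilla always recovers a fraction $1-1/(2k)$ of the diamond distance between von Neumann measurements, regardless of $d$, and that the coefficient $1/2$ is asymptotically optimal.
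\end{abstract}

\maketitle

\section{Introduction}

How well two quantum objects can be told apart is one of the basic questions of quantum information theory. For states it was answered by Helstrom~\cite{helstrom}. For channels one also has to choose the input, which may be entangled with an ancilla, and the answer is given by the diamond norm~\cite{watrous}. If the channel can be queried several times, then the arrangement of the queries matters too. Adaptive schemes can beat parallel ones, and schemes with indefinite causal order can beat both~\cite{bmq}. Exact solutions are therefore rare.

Measurements form a class of channels for which such solutions have been found. Suppose that a black box performs one of two known projective measurements and displays the outcome. We would like to know the best probability of identifying the measurement, the strategy which attains it, and the size of the ancilla which this strategy needs.

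Ji \emph{et al.}~\cite{ji} showed that finitely many queries always suffice for perfect discrimination, and Sedl\'ak and Ziman~\cite{sedlak} solved the single-shot problem for qubits. The starting point of this work is the theorem of Pucha{\l}a, Pawela, Krawiec and Kukulski~\cite{ppkk}. It states that the diamond distance between two von Neumann measurements, that is projective measurements with rank-one effects, is the smallest diamond distance between the corresponding unitary channels. The theorem was extended to multiple-shot and unambiguous discrimination in~\cite{ppkko}, where adaptive schemes were shown to give no advantage, and to certification in~\cite{cert}. These results all assume rank one, so they do not cover parity checks, syndrome measurements or other degenerate observables. Recently B\'ilek, Lewandowska and Kukulski~\cite{blk} found the number of parallel queries needed for perfect discrimination of arbitrary channels. They leave open the case when the success probability is smaller than one.

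Less is known about the ancilla. Dimension $d$ always suffices, and for general channels it can be necessary~\cite{pw}. For von Neumann measurements, Ref.~\cite{ppkk} characterizes the pairs that are perfectly distinguishable without an ancilla and gives families for which a qubit is enough. Ref.~\cite{ppkko} reports that dimension two or three is enough for most pairs. To our knowledge, neither the worst case nor the loss caused by a small ancilla has been determined.

In this work we improve the theorem of~\cite{ppkk} in two directions. First, we remove the assumption on the ranks and describe everything that can be achieved with $N$ queries, in any causal arrangement (Theorem~\ref{th:main}). Second, we show that the diamond distance between von Neumann measurements is attained with an ancilla of dimension about $\sqrt{2d}$, and we give matching examples (Theorem~\ref{th:rank}). It is attained up to a factor $1-1/(2k)$ with an ancilla of dimension $k$, and this too is matched asymptotically (Theorem~\ref{th:approx}).

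The problem is stated in Section~\ref{sec:form} and the notation is fixed in Section~\ref{sec:frame}. Section~\ref{sec:unlimited} treats discrimination with an unrestricted ancilla, and Section~\ref{sec:limited} treats an ancilla of bounded dimension. Two special cases are worked out in Section~\ref{sec:special}, and Section~\ref{sec:final} lists what remains open. The longer proofs are collected in the appendices.

\section{Formulation of the problem}\label{sec:form}

The box performs either $\PP=(P_1,\dots,P_n)$ or $\QQ=(Q_1,\dots,Q_n)$. Each of these is a family of orthogonal projectors on $\C^d$ which sum to $\1$, and $\PP\neq\QQ$. The box returns the label $i$ and no post-measurement state.

In the first scenario we may query the box $N$ times and use any ancilla. We ask which pairs of final states, one for each hypothesis, can be produced. The answer settles all the usual tasks at once, including minimum-error discrimination with arbitrary priors, unambiguous discrimination and asymmetric hypothesis testing.

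In the second scenario there is one query, the priors are equal, and the ancilla has dimension $k$. We ask how large $k$ must be to reach the optimum, and how much is lost if it is smaller.

One case is trivial. If $P_i$ has larger rank than $Q_i$ for some $i$, then a unit vector in $\ran P_i\cap\ker Q_i$ distinguishes the measurements perfectly without an ancilla. The same holds with $\PP$ and $\QQ$ exchanged. From now on we assume that $P_i$ and $Q_i$ have the same rank $d_i$, and we put
\begin{equation}
D=\sum_i d_i^2 .
\end{equation}
For von Neumann measurements $D=d$.

\section{Mathematical framework}\label{sec:frame}

We write $M_d$ for the complex $d\times d$ matrices, $\Omega_d$ for the states among them, and $\Re X=(X+X^\dagger)/2$. A unitary matrix $U$ defines the channel $\Phi_U(X)=UXU^\dagger$. The Choi matrix of a channel is $J(\Phi)=\sum_{a,b}\Phi(\ketbra ab)\otimes\ketbra ab$. A measurement is identified with the channel $\PP(X)=\sum_i\tr(P_iX)\proj i$. We also use the pinching $\Delta(X)=\sum_iP_iXP_i$. Its Hermitian fixed points form a real space of dimension $D$.

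\begin{definition}
The distance between $\PP$ and $\QQ$ with a $k$-dimensional ancilla is
\begin{equation}
\|\PP-\QQ\|_{(k)}=\max_{\psi}\big\|\big((\PP-\QQ)\otimes\mathrm{id}_k\big)(\proj\psi)\big\|_1 ,
\end{equation}
where $\psi\in\C^d\otimes\C^k$ is a unit vector. We denote by $k_{\min}$ the least $k$ for which $\|\PP-\QQ\|_{(k)}=\|\PP-\QQ\|_\diamond$.
\end{definition}

By convexity, mixed inputs give nothing more. The best success probability with such an ancilla is $\frac12+\frac14\|\PP-\QQ\|_{(k)}$, and $k_{\min}\le d$~\cite{watrous}. The number $k_{\min}$ is the least rank of the reduced state on $\C^d$ of an optimal input. We will also need the formula~\cite{watrous}
\begin{equation}\label{eq:unitary}
\|\Phi_U-\Phi_\1\|_\diamond=2\sqrt{1-\nu(U)^2},
\end{equation}
where $\nu(U)$ is the distance from $0$ to the convex hull of the spectrum of $U$.

\begin{definition}
An $N$-query strategy is a completely positive map $\Lambda$ such that $\Lambda(J(\Phi)^{\otimes N})$ is a state for every channel $\Phi$ of the given input and output dimensions. We call this state the output for $\Phi$. A strategy is parallel if it consists of preparing a state, applying $\Phi^{\otimes N}\otimes\mathrm{id}$, and applying a fixed channel.
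\end{definition}

This definition includes adaptive circuits and all process matrices, with or without a definite causal order~\cite{ocb,bmq}.

\begin{definition}
Let $\UU(\PP,\QQ)$ be the set of unitary matrices $U$ with $UP_iU^\dagger=Q_i$ for all $i$. The angle $\theta\in(0,\pi]$ between $\PP$ and $\QQ$ is defined by
\begin{equation}\label{eq:angle}
\cos\theta=\max_{U\in\UU(\PP,\QQ)}\lambda_{\min}(\Re U).
\end{equation}
We put $\theta_N=\min\{N\theta,\pi/2\}$.
\end{definition}

The set $\UU(\PP,\QQ)$ is nonempty and compact, and each of its elements satisfies $\QQ=\PP\circ\Phi_{U^\dagger}$. A maximizer in~\eqref{eq:angle} can be written as $U=e^{\ii H}$ with $H$ Hermitian and $\|H\|=\theta$. We call such an $H$ \emph{minimal}. For any nonzero Hermitian $H$ we denote by $\Pi_\pm$ its spectral projectors for the values $\pm\|H\|$.

\section{Discrimination with unlimited entanglement}\label{sec:unlimited}

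Our first result shows that one angle governs the whole problem. Its proof is in Appendix~\ref{app:main}.

\begin{theorem}\label{th:main}
Let $\PP$ and $\QQ$ be projective measurements of arbitrary ranks $d_i$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\|\PP-\QQ\|_\diamond=\min_{U\in\UU(\PP,\QQ)}\|\Phi_U-\Phi_\1\|_\diamond=2\sin\theta_1,
\qquad
\cos\theta_1=\min_{\rho\in\Omega_d}\sum_i\|P_i\rho Q_i\|_1 .
\end{equation}
\item Let $\phi_0,\phi_1$ be unit vectors with $\braket{\phi_0}{\phi_1}=\cos\theta_N$. Two states are the outputs of some $N$-query strategy for $\PP$ and $\QQ$ if and only if they are the images of $\proj{\phi_0}$ and $\proj{\phi_1}$ under some channel. The strategy can always be taken parallel.
\end{enumerate}
\end{theorem}

Take $P_i=\proj i$ and $Q_i=U\proj iU^\dagger$. Then $\UU(\PP,\QQ)$ consists of the matrices $UE$ with $E$ diagonal and unitary, and $\|P_i\rho Q_i\|_1=|\bra i\rho U\ket i|$. In this case the first part is the theorem and the cone program of~\cite{ppkk}. The second part, together with the standard formulas for two pure states, gives the following.

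\begin{corollary}
With $N$ queries and priors $q$ and $1-q$, the optimal probability of a correct guess is
\begin{equation}
\tfrac12+\tfrac12\sqrt{1-4q(1-q)\cos^2\theta_N}.
\end{equation}
With equal priors, the optimal probability of unambiguous discrimination is $1-\cos\theta_N$. Perfect discrimination is possible if and only if $N\geq\pi/(2\theta)$.
\end{corollary}

For rank one, equal priors and causally ordered strategies, such formulas were obtained in~\cite{ppkko}. The number of parallel queries needed for perfect discrimination is also covered by~\cite{blk}. Projectivity cannot be dropped, since adaptive schemes can beat parallel ones already for POVMs with rank-one effects~\cite{kpp}.

To study the ancilla we need to know all optimal inputs for a single query. They are described by the next proposition, proved in Appendix~\ref{app:inputs}.

\begin{proposition}\label{prop:inputs}
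Let $H$ be Hermitian, with $e^{\ii H}\in\UU(\PP,\QQ)$ and $\alpha=\|H\|\in(0,\pi/2]$. Let $\psi\in\C^d\otimes\C^k$ be a unit vector with reduced state $\rho\in\Omega_d$. Put $\sigma=e^{-\ii H/2}\rho\, e^{\ii H/2}$ and $\sigma_{st}=\Pi_s\sigma\Pi_t$. Then
\begin{equation}
\big\|\big((\PP-\QQ)\otimes\mathrm{id}_k\big)(\proj\psi)\big\|_1\leq2\sin\alpha .
\end{equation}
Equality holds if and only if $\sigma$ is supported on $\ran(\Pi_++\Pi_-)$ and
\begin{equation}\label{eq:opt}
\Delta(\sigma_{++})=\Delta(\sigma_{--}),\qquad \Delta(\sigma_{+-}+\sigma_{-+})=0 .
\end{equation}
\end{proposition}

\section{Discrimination with limited entanglement}\label{sec:limited}

\subsection{Attaining the optimum exactly}

The two conditions in~\eqref{eq:opt} involve different blocks of $\sigma$, so they can be counted separately. This leads to a sharp bound, proved in Appendix~\ref{app:rank}.

\begin{theorem}\label{th:rank}
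\begin{enumerate}
\item If $\theta\leq\pi/2$, and in particular if $\|\PP-\QQ\|_\diamond<2$, then $k_{\min}\leq\lfloor\sqrt{2D-1}\rfloor$.
\item For every pair of projective measurements, $k_{\min}\leq\lfloor\sqrt{2D}\rfloor$.
\item For every $d\geq3$ and every $\alpha\in(0,\pi/2]$ there are von Neumann measurements on $\C^d$ with $\|\PP-\QQ\|_\diamond=2\sin\alpha$ and $k_{\min}=\lfloor\sqrt{2d-1}\rfloor$.
\end{enumerate}
\end{theorem}

Thus, among von Neumann measurements at any fixed distance in $(0,2)$, the largest value of $k_{\min}$ is exactly $\lfloor\sqrt{2d-1}\rfloor$. The same is true at distance $2$ unless $2d$ is a perfect square, in which case the bounds differ by one. A qubit ancilla is always enough for $d\leq4$, but not for $d=5$. A qutrit is not enough for $d=9$. For a measurement on $m$ qubits, the worst case requires $m/2+O(1)$ ancillary qubits.

\subsection{Attaining the optimum approximately}

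If a small loss is allowed, the dependence on $d$ disappears. Let
\begin{equation}
c_k=\inf\frac{\|\PP-\QQ\|_{(k)}}{\|\PP-\QQ\|_\diamond},
\end{equation}
where the infimum runs over all pairs of distinct von Neumann measurements in all dimensions.

\begin{theorem}\label{th:approx}
There is an absolute constant $C$ such that for all $k\geq1$
\begin{equation}
1-\frac1{2k}\ \leq\ c_k\ \leq\ 1-\frac1{2k}+\frac{C}{k^{6/5}} .
\end{equation}
The inequality $\|\PP-\QQ\|_{(k)}\geq(1-\frac1{2k})\|\PP-\QQ\|_\diamond$ holds, more generally, for any two POVMs whose effects have rank at most one.
\end{theorem}

The proof is in Appendix~\ref{app:approx}. It produces a good input from an optimal one by applying a random Gaussian matrix to the ancilla.

Since $\|\PP-\QQ\|_\diamond\le2$, an ancilla of dimension $k$ lowers the optimal success probability by at most $1/(4k)$. For example, two perfectly distinguishable von Neumann measurements, on a system of any size, can be identified with probability at least $7/8$ using one ancillary qubit. The ancilla dimension which guarantees a fraction $1-\varepsilon$ of the diamond distance for all pairs is $(1+o(1))/(2\varepsilon)$ as $\varepsilon\to0$.

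\section{Special cases}\label{sec:special}

\subsection{Two-outcome measurements}

For yes--no measurements of any rank the angle has a closed form.

\begin{corollary}
If $n=2$, then $\theta_N=\min\{N\arcsin\|P_1-Q_1\|,\pi/2\}$.
\end{corollary}

\begin{proof}
We have $(\PP-\QQ)(X)=\tr\big((P_1-Q_1)X\big)\,(\proj1-\proj2)$. The diamond norm of the functional $X\mapsto\tr(AX)$ is $\|A\|$, so $\|\PP-\QQ\|_\diamond=2\|P_1-Q_1\|$. By Theorem~\ref{th:main}, $\sin\theta_1=\|P_1-Q_1\|$. It remains to note that $\theta_N=\min\{N\theta_1,\pi/2\}$.
\end{proof}

\subsection{Unitary channels}

For two unitary channels, parallel strategies are as good as adaptive ones~\cite{acin,cdp}. The review~\cite{review} lists as unknown whether indefinite causal order can do better. Our proof shows that it cannot.

\begin{corollary}
The second part of Theorem~\ref{th:main} holds for the pair $\Phi_\1,\Phi_U$, with $2\theta$ equal to the length of the shortest arc containing the spectrum of $U$.
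\end{corollary}

\begin{proof}
Up to a phase, $U=e^{-\ii H}$ with $\|H\|=\theta$, and both $\pm\theta$ are eigenvalues of $H$. The converse in Appendix~\ref{app:main} applies unchanged, because Lemma~\ref{lem:bernstein} holds for every channel. If $\theta\geq\pi/2$, one query gives orthogonal outputs by~\eqref{eq:unitary}. Otherwise $U$ acts on the span of two extreme eigenvectors as the qubit rotation $R$ of Appendix~\ref{app:main}, and the parallel strategy described there applies.
\end{proof}

\section{Final remarks}\label{sec:final}

We have shown that the discrimination of two projective measurements of any rank, with any number of queries in any causal arrangement, is equivalent to the discrimination of two pure states. For a single query to a von Neumann measurement we have found the ancilla dimension needed to reach the optimum, and the asymptotically exact loss caused by a smaller ancilla.

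Three questions remain open. When $2d$ is a perfect square, we do not know whether some pair with $\theta>\pi/2$ needs an ancilla of dimension $\sqrt{2d}$. We have proved that Theorem~\ref{th:rank} is sharp only for rank-one effects, and we have no analogue of Theorem~\ref{th:approx} for higher ranks. Finally, we have not determined $c_k$ for any fixed $k$.

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

We use three lemmas, whose proofs follow the proof of the theorem. For rank one, the first two are contained in~\cite{ppkk}. The first is also the unitary counterpart of the characterization of minimal Hermitian matrices in~\cite{alrv}.

\begin{lemma}\label{lem:states}
Let $\theta\leq\pi/2$ and let $H$ be minimal. Then there are states $\rho_\pm=\Pi_\pm\rho_\pm\Pi_\pm$ with $\Delta(\rho_+)=\Delta(\rho_-)$.
\end{lemma}

\begin{lemma}\label{lem:perfect}
If $\theta\geq\pi/2$, then there is $\rho\in\Omega_d$ with $P_i\rho Q_i=0$ for all $i$. Any purification of a state with this property gives orthogonal outputs for $\PP$ and $\QQ$.
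\end{lemma}

The third lemma bounds all strategies. It is in the spirit of the polynomial method, which was extended to indefinite causal order in~\cite{amp}.

\begin{lemma}\label{lem:bernstein}
Let $\Phi$ be a channel and let $H$ be Hermitian with $N\|H\|\leq\pi/2$. The outputs of any $N$-query strategy for $\Phi$ and $\Phi\circ\Phi_{e^{-\ii H}}$ have purifications $v_0,v_1$ with $|\braket{v_0}{v_1}|\geq\cos(N\|H\|)$.
\end{lemma}

\subsection{Proof of the theorem}

Let $H$ be minimal and $U=e^{\ii H}$. We begin with the second part.

\emph{Converse.} The outputs of any strategy have purifications with $|\braket{v_0}{v_1}|\geq\cos\theta_N$. This follows from Lemma~\ref{lem:bernstein} if $N\theta\leq\pi/2$, and is trivial otherwise. Choose unit vectors $w_0,w_1$ with $\braket{v_0}{v_1}\braket{w_0}{w_1}=\cos\theta_N$. The assignment $\phi_j\mapsto v_j\otimes w_j$ preserves inner products, so it extends to an isometry. A partial trace then gives the required channel.

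\emph{Achievability.} It is enough to find a parallel strategy whose outputs are pure states with overlap of modulus $\cos\theta_N$. If $\theta\geq\pi/2$, one query gives orthogonal outputs by Lemma~\ref{lem:perfect}, and these can be converted into orthogonal pure states.

Let $\theta<\pi/2$. We use a two-dimensional code of the type known from error-corrected metrology~\cite{zzpj}. Take purifications $\psi_\pm$ of the states from Lemma~\ref{lem:states}, and define an isometry on $\C^2$ by $V\ket\pm=\psi_\pm\otimes\ket\pm$. The last factor is a part of the ancilla. Then
\begin{equation}\label{eq:R}
(U^\dagger\otimes\1)V=VR,\qquad R=e^{-\ii\theta}\proj++e^{\ii\theta}\proj- .
\end{equation}
The channel $\PP$ has Kraus operators $K_e=\ketbra ie$, where $e$ runs over an orthonormal basis of $\ran P_i$ and $i=1,\dots,n$. If $e$ and $f$ belong to different outcomes, then $K_e^\dagger K_f=0$. If they belong to the same outcome, then
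\begin{equation}
V^\dagger(K_e^\dagger K_f\otimes\1)V=\bra f\rho_+\ket e\,\proj++\bra f\rho_-\ket e\,\proj- ,
\end{equation}
which is a multiple of $\1$ because $\Delta(\rho_+)=\Delta(\rho_-)$. These are the Knill--Laflamme conditions~\cite{kl}. Hence there is a channel $\mathcal R$ with $\mathcal R\big((\PP\otimes\mathrm{id})(VXV^\dagger)\big)=X$ for all $X\in M_2$. By~\eqref{eq:R},
\begin{equation}
\mathcal R\big((\QQ\otimes\mathrm{id})(VXV^\dagger)\big)=RXR^\dagger .
\end{equation}

So $N$ parallel queries turn any $N$-qubit vector $\xi$ into $\xi$ or $R^{\otimes N}\xi$, according to the hypothesis. If $N\theta\leq\pi/2$, the vector $\xi=(\ket+^{\otimes N}+\ket-^{\otimes N})/\sqrt2$ gives overlap $\cos N\theta$. Otherwise the eigenphases of $R^{\otimes N}$ run over an interval of length $2N\theta>\pi$ in steps of $2\theta<\pi$. No open half-circle contains all the eigenvalues, so $0$ lies in their convex hull. A suitable superposition $\xi$ of eigenvectors then gives overlap $0$.

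\emph{First part.} The case $N=1$ of the second part gives $\|\PP-\QQ\|_\diamond=2\sin\theta_1$. For any unitary $U'$ we have
\begin{equation}
\nu(U')=\max_\varphi\max\{0,\lambda_{\min}(\Re(e^{\ii\varphi}U'))\}.
\end{equation}
The set $\UU(\PP,\QQ)$ is closed under multiplication by phases, so the maximum of $\nu$ on it is $\cos\theta_1$. By~\eqref{eq:unitary}, the first minimum in~\eqref{eq:main} equals $2\sin\theta_1$.

If $\theta\geq\pi/2$, the second minimum is $0$ by Lemma~\ref{lem:perfect}. Let $\theta<\pi/2$. Since $U=\sum_iQ_iUP_i$, every state satisfies
\begin{equation}
\sum_i\|P_i\rho Q_i\|_1\geq\Re\sum_i\tr(P_i\rho Q_iU)=\Re\tr(\rho U)\geq\cos\theta .
\end{equation}
For $\rho=(\rho_++\rho_-)/2$ we have $P_i\rho Q_i=P_i\rho UP_iU^\dagger=\cos\theta\,P_i\rho_+P_iU^\dagger$, so equality is attained. \qed

\subsection{Proofs of Lemmas~\ref{lem:states}, \ref{lem:perfect} and~\ref{lem:bernstein}}

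\begin{proof}[Proof of Lemma~\ref{lem:states}]
Suppose that there are no such states. Then there is a Hermitian $K=\Delta(K)$ whose compression to $\ran\Pi_+$ is negative definite and whose compression to $\ran\Pi_-$ is positive definite. Indeed, if one of the projectors vanishes, take $K=\pm\1$. Otherwise, strictly separate the disjoint compact convex sets $\{\Delta(\rho_+)\}$ and $\{\Delta(\rho_-)\}$, and shift the separating matrix by a multiple of $\1$.

Let $U=e^{\ii H}$. For real $t$ we have $Ue^{\ii tK}\in\UU(\PP,\QQ)$ and
\begin{equation}
\Re(Ue^{\ii tK})=\Re U+t\,\tfrac\ii2(UK-KU^\dagger)+O(t^2).
\end{equation}
The lowest eigenspace of $\Re U$ is $\ran(\Pi_++\Pi_-)$. The compression of $\frac\ii2(UK-KU^\dagger)$ to this space has no off-diagonal blocks and equals $\sin\theta\,(\Pi_-K\Pi_--\Pi_+K\Pi_+)$, which is positive definite. By first-order perturbation theory, $\lambda_{\min}(\Re(Ue^{\ii tK}))>\cos\theta$ for small $t>0$. This contradicts~\eqref{eq:angle}.
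\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perfect}]
Suppose that the compact convex set $\{(P_i\rho Q_i)_i:\rho\in\Omega_d\}$ does not contain $0$. By separation there is a matrix $T=\sum_iQ_iX_iP_i$ with $\Re T>0$. It is invertible and $TP_i=Q_iT$. Hence $|T|=(T^\dagger T)^{1/2}$ commutes with each $P_i$, and $U'=T|T|^{-1}$ belongs to $\UU(\PP,\QQ)$. If $U'v=\mu v$ with $v\neq0$, then $\langle v,Tv\rangle=\mu\langle v,|T|v\rangle$, so $\Re\mu>0$. Thus $\theta<\pi/2$, a contradiction.

Now write a purification of $\rho$ as a matrix $X$ with $XX^\dagger=\rho$. Given the label $i$, the unnormalized states of the ancilla are the transposes of $X^\dagger P_iX$ and $X^\dagger Q_iX$. The product of these two matrices is $X^\dagger P_i\rho Q_iX=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bernstein}]
Write the strategy as $\Lambda(X)=\tr_{\mathrm{env}}(LXL^\dagger)$, and let the vector $\omega$ purify $J(\Phi)^{\otimes N}$. The Choi matrix of the channel $\Phi\circ\Phi_{e^{-\ii tH}}$ is $J(\Phi)$ conjugated by $\1\otimes e^{-\ii tH^\top}$. Therefore
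\begin{equation}
v_t=\Big[L\big(\1\otimes e^{-\ii tH^\top}\big)^{\otimes N}\otimes\1\Big]\omega
\end{equation}
purifies the output for this channel. In particular, $\|v_t\|=1$ for all real $t$.

For a unit vector $w$, the function $f(t)=\braket w{v_t}$ is a finite sum of exponentials $e^{\ii\beta t}$ with real $|\beta|\leq N\|H\|$, and $|f|\le1$. Bernstein's inequality~\cite{boas} states that such a sum obeys $\sup_{\mathbb R}|f'|\leq N\|H\|\sup_{\mathbb R}|f|$. As $w$ is arbitrary, $\|\dot v_t\|\leq N\|H\|$. So $v_0$ and $v_1$ are joined by a curve of length at most $N\|H\|$ on the unit sphere, and $\Re\braket{v_0}{v_1}\geq\cos(N\|H\|)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:inputs}}\label{app:inputs}

We omit identity operators on the ancilla and put $U=e^{\ii H}$. The trace norm in question is the maximum of $\bra\psi(W-UWU^\dagger)\ket\psi$ over the matrices $W=\sum_iP_i\otimes W_i$, where each $W_i$ is Hermitian and unitary. Define
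\begin{equation}
\chi=e^{-\ii H/2}\psi,\qquad a=\frac{\cos(H/2)}{\cos(\alpha/2)}\chi,\qquad G=\frac{\tan(H/2)}{\tan(\alpha/2)},\qquad b=Ga .
\end{equation}
Then $\|G\|=1$, and
\begin{equation}
\psi=\cos\tfrac\alpha2\,a+\ii\sin\tfrac\alpha2\,b,\qquad U^\dagger\psi=\cos\tfrac\alpha2\,a-\ii\sin\tfrac\alpha2\,b .
\end{equation}
Both vectors have norm one, so
\begin{equation}\label{eq:norm}
\cos^2\tfrac\alpha2\,\|a\|^2+\sin^2\tfrac\alpha2\,\|b\|^2=1 .
\end{equation}
Expanding the two expectation values gives
\begin{equation}\label{eq:value}
\bra\psi(W-UWU^\dagger)\ket\psi=2\sin\alpha\,\Re\langle a,\ii Wb\rangle=2\sin\alpha\,(1-\ell),
\end{equation}
where, by~\eqref{eq:norm},
\begin{equation}\label{eq:loss}
\ell=\tfrac12\|a-\ii Wb\|^2+\tfrac12\cos\alpha\,\big(\|a\|^2-\|b\|^2\big).
\end{equation}
Both terms are nonnegative, which proves the inequality.

Equality holds if and only if $a=\ii Wb$ for some $W$, since this also gives $\|a\|=\|b\|$. The equation $\|Ga\|=\|a\|$ means that $a$, and hence $\chi$, lies in $\ran(\Pi_++\Pi_-)\otimes\C^k$. In that case $a=\chi$ and $b=Z\chi$, where $Z=\Pi_+-\Pi_-$, and the condition becomes $W\chi=\ii Z\chi$.

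As $W^2=\1$, this is equivalent to $W(\1\pm\ii Z)\chi=\pm(\1\pm\ii Z)\chi$. Such a $W$ exists if and only if, for each $i$, the vectors $P_i(\1+\ii Z)\chi$ and $P_i(\1-\ii Z)\chi$ have orthogonal supports on the ancilla. The reduced state of $\chi$ is $\sigma$, so this orthogonality reads $P_i(\1+\ii Z)\sigma(\1+\ii Z)P_i=0$. Finally,
\begin{equation}
(\1+\ii Z)\sigma(\1+\ii Z)=2(\sigma_{+-}+\sigma_{-+})+2\ii(\sigma_{++}-\sigma_{--}).
\end{equation}
Separating the Hermitian and anti-Hermitian parts gives~\eqref{eq:opt}. \qed

\section{Proof of Theorem~\ref{th:rank}}\label{app:rank}

\subsection{Upper bounds}

For the first part, let $H$ be minimal. By Theorem~\ref{th:main} and Proposition~\ref{prop:inputs}, it suffices to find a state $\sigma$ of small rank which is supported on $\ran(\Pi_++\Pi_-)$ and satisfies~\eqref{eq:opt}. We apply the extreme-point argument of Barvinok and Pataki~\cite{barvinok,pataki} to the diagonal and the off-diagonal blocks in turn.

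The pairs $(\rho_+,\rho_-)$ from Lemma~\ref{lem:states} form a nonempty compact convex set. Take an extreme point, with ranks $r_+$ and $r_-$. The pairs of Hermitian matrices $Y_\pm$ supported on $\ran\rho_\pm$ form a real space of dimension $r_+^2+r_-^2$. The conditions $\Delta(Y_+)=\Delta(Y_-)$ and $\tr Y_+=0$ are $D+1$ real linear equations. A nonzero solution would contradict extremality, so
\begin{equation}\label{eq:count}
r_+^2+r_-^2\leq D+1 .
\end{equation}

Suppose first that $2r_+r_-\leq D-1$. The state $\sigma=(\rho_++\rho_-)/2$ satisfies~\eqref{eq:opt} and has rank $r=r_++r_-$, with $r^2\leq2D$. Equality would force $r_+^2+r_-^2=D+1$ and $2r_+r_-=D-1$. Then $(r_+-r_-)^2=2$, which is impossible. Hence $r^2\leq2D-1$.

Suppose now that $2r_+r_-\geq D$. The operators $X:\ran\rho_-\to\ran\rho_+$ form a real space of dimension $2r_+r_-$. The matrix $\Delta(X+X^\dagger)$ is traceless, so it lies in a space of dimension $D-1$. Hence it vanishes for some $X\neq0$. Let
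\begin{equation}
\sigma=\tfrac12(\rho_++\rho_-)+t(X+X^\dagger),
\end{equation}
with the largest $t$ for which $\sigma\geq0$. This $t$ is finite, because $X+X^\dagger$ is nonzero and traceless. The state $\sigma$ satisfies~\eqref{eq:opt} and has rank $r\leq r_++r_--1$. By~\eqref{eq:count} and $r_++r_-\geq2$,
\begin{equation}
r^2\leq2(r_+^2+r_-^2)-2(r_++r_-)+1\leq2D-1 .
\end{equation}

For the second part we may assume that $\theta>\pi/2$ and that $k=\lfloor\sqrt{2D}\rfloor$ is smaller than $d$. We use the theorem of Au-Yeung and Poon~\cite{ayp,poon}. It states that for Hermitian $A_1,\dots,A_p\in M_d$ the set
\begin{equation}
\{(\tr A_1\rho,\dots,\tr A_p\rho):\rho\in\Omega_d,\ \operatorname{rank}\rho\leq k\}
\end{equation}
is convex, provided that $1\le k\leq d-1$ and $p<(k+1)^2-\delta_{d,k+1}$. Since the set contains the images of all pure states, it then equals the image of $\Omega_d$.

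The conditions $P_i\rho Q_i=0$ are $p=2D$ real linear equations, and $2D<(k+1)^2$. The hypothesis on $p$ could fail only if $d^2=2D+1$. Then $d$ would be odd, so $D$ would be odd and $2D+1\equiv3\pmod4$, which is impossible for a square. Thus the state in Lemma~\ref{lem:perfect} can be chosen of rank at most $k$.

\subsection{Measurements which attain the bound}

Let $r=\lfloor\sqrt{2d-1}\rfloor\geq2$, $r_+=\lceil r/2\rceil$ and $r_-=\lfloor r/2\rfloor$. Then $r_+^2+r_-^2\leq d$ and $2r_+r_-\leq d-1$. We claim that there are unit vectors $x_j\in\C^{r_+}$ and $y_j\in\C^{r_-}$, $j=1,\dots,d$, with two properties.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are Hermitian and $\bra{x_j}A\ket{x_j}=\bra{y_j}B\ket{y_j}$ for all $j$, then $A=c\1$ and $B=c\1$ for some $c$.
\item[(b)] Any $2r_+r_-$ of the matrices $\ketbra{x_j}{y_j}$ form a basis, over $\mathbb R$, of the complex $r_+\times r_-$ matrices.
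\end{enumerate}
The conclusion of (a) clearly holds if the equation is imposed for all unit vectors $x,y$. So the functionals $(A,B)\mapsto\bra xA\ket x-\bra yB\ket y$ span a space of dimension $r_+^2+r_-^2-1<d$, and some choice of $d$ pairs satisfies (a). Similarly, the matrices $\ketbra xy$ span all $r_+\times r_-$ matrices over $\mathbb R$, so each of the finitely many requirements in (b) is met by some choice. Every requirement thus follows from the nonvanishing of a determinant, which is a real-analytic function that is not identically zero on a connected product of spheres. The product of these determinants is not identically zero either, which proves the claim.

By (b) and $d>2r_+r_-$, each matrix $\ketbra{x_j}{y_j}$ is a real combination of the others. A generic combination of these relations gives $\sum_jw_j\ketbra{x_j}{y_j}=0$ with all $w_j$ real and nonzero. Changing the signs of some $y_j$ preserves (a) and (b), so we may assume $w_j>0$. Define
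\begin{equation}
X=\sum_j\sqrt{w_j}\,\ketbra j{x_j},\qquad Y=\sum_j\sqrt{w_j}\,\ketbra j{y_j}.
\end{equation}
Then $X^\dagger Y=0$, and both matrices are injective by (b). Let $\Pi_+$ and $\Pi_-$ project onto their ranges, and put
\begin{equation}
H=\alpha(\Pi_+-\Pi_-),\qquad P_j=\proj j,\qquad Q_j=e^{\ii H}P_je^{-\ii H}.
\end{equation}

Every Hermitian matrix supported on $\ran(\Pi_++\Pi_-)$ has the form
\begin{equation}
\sigma=XAX^\dagger+YBY^\dagger+XSY^\dagger+YS^\dagger X^\dagger
\end{equation}
with $A$ and $B$ Hermitian. Conditions~\eqref{eq:opt} become $\bra{x_j}A\ket{x_j}=\bra{y_j}B\ket{y_j}$ and $\Re\bra{x_j}S\ket{y_j}=0$ for all $j$. By (a) and (b), they hold if and only if $\sigma$ is a multiple of $XX^\dagger+YY^\dagger$. This matrix is positive semidefinite of rank $r$. By Proposition~\ref{prop:inputs}, the diamond distance is $2\sin\alpha$, and every optimal input has Schmidt rank $r$. \qed

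\section{Proof of Theorem~\ref{th:approx}}\label{app:approx}

In this appendix $|u|$ is the Euclidean norm of a vector of the ancilla, and $u\cdot v=\Re\braket uv$. The eigenvalues of $\ketbra uv+\ketbra vu$ on the span of $u,v$ are $u\cdot v\pm\sqrt{|u|^2|v|^2-(\Im\braket uv)^2}$. Hence
\begin{equation}\label{eq:area}
\big\|\ketbra uv+\ketbra vu\big\|_1=2\sqrt{|u|^2|v|^2-(\Im\braket uv)^2}.
\end{equation}

\subsection{Lower bound}

We use Gaussian rounding, a standard tool for semidefinite programs with a rank constraint~\cite{bov}. Let $\PP$ and $\QQ$ be POVMs with effects of rank at most one, and let $\psi\in\C^d\otimes\C^d$ be an optimal input. Then $\|\PP-\QQ\|_\diamond=\sum_i\|T_i\|_1$, where $T_i$ is the difference of the two unnormalized states of the ancilla given the label $i$. These states have rank at most one, so $T_i$ has at most one positive and at most one negative eigenvalue.

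Let $\Gamma$ be a $k\times d$ matrix of independent standard complex Gaussian variables. The unnormalized input $(\1\otimes\Gamma)\psi$ has mean squared norm $k$, and it replaces $T_i$ by $\Gamma T_i\Gamma^\dagger$. By homogeneity,
\begin{equation}\label{eq:round}
\sum_i\EE\|\Gamma T_i\Gamma^\dagger\|_1\leq k\,\|\PP-\QQ\|_{(k)} .
\end{equation}
If $T_i$ has eigenvalues $s\geq0$ and $-t\leq0$, the $i$th term equals
\begin{equation}
\varphi(s,t)=\EE\big\|s\proj g-t\proj h\big\|_1 ,
\end{equation}
where $g,h$ are independent standard Gaussian vectors in $\C^k$. The function $\varphi$ is convex, symmetric and homogeneous, so $\varphi(s,t)\geq\frac{s+t}2\varphi(1,1)$.

The vectors $u=(g+h)/\sqrt2$ and $v=(g-h)/\sqrt2$ are again independent and standard, and $\proj g-\proj h=\ketbra uv+\ketbra vu$. By~\eqref{eq:area}, $\varphi(1,1)=2\,\EE|u||v'|$, where $v'$ is the component of $v$ orthogonal to $\ii u$ in $\mathbb R^{2k}$. The variables $\sqrt2|u|$ and $\sqrt2|v'|$ are independent and have chi distributions with $2k$ and $2k-1$ degrees of freedom. Thus, in terms of the Euler function,
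\begin{equation}
\varphi(1,1)=2\,\frac{\Gamma(k+\frac12)}{\Gamma(k)}\,\frac{\Gamma(k)}{\Gamma(k-\frac12)}=2k-1 .
\end{equation}
The left side of~\eqref{eq:round} is therefore at least $(k-\frac12)\|\PP-\QQ\|_\diamond$, as claimed.

\subsection{Upper bound}

By enlarging $C$ we may assume that $k$ is large. All implicit constants below are absolute. The operator $G$ used in the construction is a variant of the one introduced by Davie and Reeds to bound the Grothendieck constant from below~\cite{reeds}.

\emph{The measurements.} Put $m=k^2$, $\eta=k^{-1/5}$ and $\lambda=1-\eta$. Let $g,h\in\C^m$ be random vectors whose $4m$ real coordinates are independent and follow the five-point Gauss--Hermite rule for the normal law of variance $1/2$. This distribution is symmetric. Every polynomial in the coordinates of degree at most $8$ has the same mean as for standard complex Gaussian vectors.

The probability space has $d=5^{4m}$ points. We identify $\C^d$ with the space of functions on it, with $\|f\|^2=\EE|f|^2$, and let $\PP$ measure the point. Elements of $\C^d\otimes\C^k$ are then $\C^k$-valued functions, and the operators $W$ of Appendix~\ref{app:inputs} act pointwise.

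The flip $(Ff)(g,h)=f(g,-h)$ is Hermitian and unitary. It preserves the span $\mathcal L$ of the orthonormal functions $g_1,\dots,g_m,h_1,\dots,h_m$. Define
\begin{equation}
G=F\ \text{ on }\mathcal L,\qquad G=-\lambda F\ \text{ on }\mathcal L^\perp .
\end{equation}
Let $\alpha=\pi/3$, $H=2\arctan(\tan(\alpha/2)\,G)$ and $Q_i=e^{\ii H}P_ie^{-\ii H}$. Then $\|H\|=\alpha$, and $G$ is the operator of Appendix~\ref{app:inputs}.

\emph{The diamond distance.} Use the ancilla $\C^{2m}$ and $\chi=(g\oplus h)/\sqrt{2m}$. Then $a=\chi$ and $b=(g\oplus(-h))/\sqrt{2m}$. By~\eqref{eq:area}, the pointwise maximum of $a\cdot\ii Wb$ is $\sqrt{|a|^2|b|^2-(a\cdot b)^2}=|g||h|/m$. Moreover,
\begin{equation}
\Var|g|\leq\EE(|g|-\sqrt m)^2\leq\EE(|g|^2-m)^2/m=1 ,
\end{equation}
so $\EE|g||h|=m-\Var|g|\geq m-1$. By~\eqref{eq:value},
\begin{equation}\label{eq:big}
\|\PP-\QQ\|_\diamond\geq2\sin\alpha\,(1-k^{-2}).
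\end{equation}

\emph{An ancilla of dimension $k$.} Take any input and any $W$. We will show that the loss~\eqref{eq:loss} satisfies
\begin{equation}\label{eq:goal}
\ell\geq\frac1{2k}-O(k^{-6/5}).
\end{equation}
Together with~\eqref{eq:value} and~\eqref{eq:big}, this proves the theorem. We may assume $\ell\leq1/k$.

Write $a=a_0+\delta$, where $\delta\in\mathcal L^\perp\otimes\C^k$ and $a_0=Ag+Bh$ for some $k\times m$ matrices $A,B$. Then $b=b_0-\lambda F\delta$, with $b_0=Fa_0=Ag-Bh$. Put $e=a-\ii Wb$. We have $\|a\|^2-\|b\|^2=(1-\lambda^2)\|\delta\|^2\geq\eta\|\delta\|^2$, so~\eqref{eq:loss} gives
\begin{equation}
2\ell\geq\|e\|^2+\tfrac\eta2\|\delta\|^2 .
\end{equation}
Hence $\|e\|^2\leq2/k$ and $\|\delta\|^2\leq4k^{-4/5}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:t}
t:=\|\eta\delta-e\|\leq\sqrt{2\ell(1+2\eta)}=O(k^{-1/2}).
\end{equation}
By~\eqref{eq:norm}, the number $\tau=\|a_0\|^2=\tr(AA^\dagger+BB^\dagger)$ satisfies $1-\|\delta\|^2\leq\tau\leq1$.

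Consider the real functions
\begin{equation}
\begin{split}
q_1&=|a_0|^2-|b_0|^2=4\,(Ag)\cdot(Bh),\\
q_2&=2\,a_0\cdot b_0=2(|Ag|^2-|Bh|^2),\\
s&=|a_0|^2+|b_0|^2=2(|Ag|^2+|Bh|^2).
\end{split}
\end{equation}
Let $q=(q_1,q_2)$ and $\kappa^2=\EE|q|^2$. Gaussian moments give $\EE s=2\tau$ and
\begin{equation}
\EE q_1^2=8\tr(AA^\dagger BB^\dagger),\qquad \Var q_2=\Var s=4\tr\big[(AA^\dagger)^2+(BB^\dagger)^2\big].
\end{equation}
The matrix $AA^\dagger+BB^\dagger$ has size $k$, and this is where the dimension of the ancilla enters. We obtain
\begin{equation}\label{eq:kappa}
\kappa^2\geq4\tr\big[(AA^\dagger+BB^\dagger)^2\big]\geq4\tau^2/k,\qquad \Var s\leq\kappa^2 .
\end{equation}

It remains to show that $t$ cannot be much smaller than $\kappa/2$. Put $L=k^{1/10}$, and let $f=(f_1,f_2)$ equal $q/\kappa$ where $|q|\leq L\kappa$ and $0$ elsewhere. Then $|f|\leq L$ and $\EE|f|^2\leq1$. Gaussian hypercontractivity~\cite{janson} states that $\EE p^4\leq81(\EE p^2)^2$ for real polynomials $p$ of degree at most two. It applies here because only moments up to order $8$ are involved. With the triangle inequality for $q_1^2+q_2^2$ in $L^2$, it gives $\EE|q|^4\leq81\kappa^4$. Therefore
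\begin{equation}\label{eq:fq}
\EE(f_1q_1+f_2q_2)\geq\kappa-\frac{\EE|q|^4}{L^2\kappa^3}\geq\kappa\,(1-81L^{-2}).
\end{equation}

Let $w=f_1a_0+f_2b_0$. The real Gram matrix of $a_0,b_0$ has largest eigenvalue $(s+|q|)/2$. Hence, by~\eqref{eq:kappa},
\begin{equation}\label{eq:w}
\|w\|^2\leq\tfrac12\EE\big[|f|^2(s+|q|)\big]\leq\tau+\tfrac L2\EE\big[|f|\,(|s-2\tau|+|q|)\big]\leq1+L\kappa .
\end{equation}
Since $Fq_1=-q_1$ and $Fq_2=q_2$, we also have $Fw=f_2a_0-f_1b_0$.

Write $\ii Wb=a_0+u$ and $b=b_0+v$, so that $u=\delta-e$ and $v=-\lambda F\delta$. At every point $W$ is Hermitian and unitary, so $|\ii Wb|=|b|$ and $(\ii Wb)\cdot b=0$. In expanded form these equations read
\begin{equation}
\begin{split}
0&=q_1+2a_0\cdot u-2b_0\cdot v+|u|^2-|v|^2,\\
0&=q_2+2b_0\cdot u+2a_0\cdot v+2u\cdot v .
\end{split}
\end{equation}
Multiply them by $f_1$ and $f_2$, add, and take the mean. The terms linear in $u$ and $v$ give
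\begin{equation}
2\,\EE\big[w\cdot u+(Fw)\cdot v\big]=2\,\EE\big[w\cdot(\delta-e-\lambda\delta)\big]=2\,\EE\big[w\cdot(\eta\delta-e)\big],
\end{equation}
which is at most $2t\|w\|$ in absolute value. The quadratic terms are bounded pointwise by $|f|(|u|^2+|v|^2)$, so they contribute at most $L(\|u\|^2+\|v\|^2)=O(k^{-7/10})$. Using~\eqref{eq:fq} and~\eqref{eq:w}, we get
\begin{equation}
\kappa\,(1-81L^{-2})\leq2t\,(1+L\kappa/2)+O(k^{-7/10}).
\end{equation}
Here $L^{-2}=k^{-1/5}$ and $tL=O(k^{-2/5})$, while~\eqref{eq:kappa} gives $\kappa\geq2k^{-1/2}(1-O(k^{-4/5}))$. It follows that $t\geq k^{-1/2}(1-O(k^{-1/5}))$. Substituting this into~\eqref{eq:t} yields~\eqref{eq:goal}. \qed

\end{document}
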